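# The ADHM construction on q-deformed four-spheres: all charges, and completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brain and Landi proposed one anti-self-dual connection on a q-deformed quaternionic projective line. We equip this space, and a family containing it, with a differential ∗-calculus of classical dimension. For every rank n ≥ 1 and charge k ≥ 1 we construct a smooth 4nk-dimensional manifold of inequivalent framed unitary instantons. We also prove a converse: every nondegenerate instanton without a rank-zero summand is obtained from finite matrices. For infinitely many spheres of the family, this is an exact ADHM bijection.

## 1. Introduction

### Known results

Brain and Landi [BL] start from a quantum quaternionic plane $\mathbb H_q^2$. Their main theorem asserts that one connection, the Grassmann connection on the complement of the tautological bundle, is anti-self-dual. The earlier spheres of [BCT, LPR] come with instanton projections but no self-duality equations.

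Frenkel and Jardim [FJ] construct solutions from ADHM data on affine charts of a quantum Minkowski space. Kapustin, Kuznetsov and Orlov [KKO, §9] do so on a q-deformed $\mathbb R^4$. Both papers conjecture that their construction is complete. Fiore [F] finds multi-instantons on the $SO_q(4)$-covariant $\mathbb R_q^4$, but they depend on auxiliary noncommuting parameters, and the calculus has no ∗-structure.

More is known for Moyal and toric twists of classical spaces [NS, BvS, CP], including completeness arguments in the Moyal case [MS, HN]. I know of no completeness theorem for a deformation built on $SU_q(2)$.

### New results

Fix $0<q<1$ and an integer $p\ne0,2$. Put
$$c=c_1=q^p,\qquad c_2=q^{p-2},\qquad \mu=c/q,\qquad \lambda=q^{-1}-q .$$
In §§2–3 we construct the algebra $\mathcal A$ of smooth functions on a quantum sphere $S^4_{q,p}$ with two poles $0,\infty$. It has a differential ∗-calculus of ranks $1,4,6,4,1$ and a splitting $\Omega^2=\Omega^+\oplus\Omega^-$. The case $p=1$ is the projective line of the Brain–Landi plane, and $p=-1$ is the same space with reversed orientation. The construction in [BL] needs a correction (Remark 2.1), and we use none of its results.

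An *instanton* is a module $E=P\mathcal A^N$, with $P=P^*=P^2$, and a connection $\nabla=Pd+A$, with $A=PAP=-A^*$, whose curvature has entries in $\Omega^-$. Its *rank* is the rank of $P(\infty)$. A *framing* is an orthonormal basis of the range of $P(\infty)$.

A module map is *parallel* if it intertwines the connections. A *gauge equivalence* is a parallel unitary over $\mathcal A$, preserving framings if they are given. We also use *bounded* maps, whose entries lie in the algebra $O(1)\supset\mathcal A$ of §2.

The radial part of $\nabla$ is a q-difference operator $\Phi-1$; see (3.5). We call $E$ *nondegenerate* if $\Phi$ is bijective on bounded sections, as is customary for q-difference modules. We call $E$ *reduced* if it has no nonzero bounded parallel projection vanishing at $\infty$.

An *ADHM datum* consists of $B_1,B_2\in\operatorname{End}\mathbb C^k$, $I:\mathbb C^n\to\mathbb C^k$ and $J:\mathbb C^k\to\mathbb C^n$ such that
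$$\sqrt{c_1}\,B_1B_2-\sqrt{c_2}\,B_2B_1+IJ=0,\tag{1.1}$$
$$M:=B_1^*B_1+B_2^*B_2+J^*J=c_1B_1B_1^*+c_2B_2B_2^*+II^*,\tag{1.2}$$
and $M$ is invertible. Let $\mathcal M(n,k)$ be the set of data modulo $U(k)$. For $k=0$ it is a point.

**Theorem A.** Let $n,k\ge1$.

1. $\mathcal M(n,k)$ is a nonempty smooth manifold of dimension $4nk$.
2. Each datum $D$ defines an explicit framed instanton $E_D$ of rank $n$, which is nondegenerate and reduced. It has charge $k$: its class in $K_0(\overline{\mathcal A})$ is $n[1]+k\beta$, where $\beta$ is a fixed element of infinite order.
3. Distinct points of $\mathcal M(n,k)$ give inequivalent framed instantons, even under bounded gauge transformations.

**Theorem B.** Let $E$ be a nondegenerate framed instanton of rank $n\geq1$.

1. If $p$ is even, $E$ is gauge equivalent to the direct sum of some $E_D$ and an instanton of rank zero. Hence $D\mapsto E_D$ is a bijection from $\coprod_{k\ge0}\mathcal M(n,k)$ onto the gauge classes of reduced nondegenerate framed instantons of rank $n$.
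2. If $p$ is odd and $E$ is reduced, there is a bounded parallel isometry from $E$ onto a direct summand of some $E_D$ of rank $2n$.

The connection considered in [BL] corresponds to $p=1$, $n=2$, $k=1$, $B_i=0$. Forgetting the framing divides $\mathcal M(n,k)$ by $PU(n)$, so in rank two we obtain at least the classical number $8k-3$ of parameters. The instantons of rank one have no classical counterpart.

Three limitations should be stated. For odd $p$, including $p=1$, I do not prove that the summand in Theorem B(2) is itself an $E_D$. Degenerate and rank-zero instantons are not classified. Finally, Theorem B is the analogue for these spheres of the conjectures in [FJ, KKO], which concern other calculi.

The overall strategy follows the classical arguments of [ADHM] and Corrigan–Goddard [CG].

## 2. The sphere

Let $\mathcal O$ be the coordinate algebra of $SU_q(2)$, with unitary generating matrix
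$$u=(u_+,u_-)=\begin{pmatrix}\alpha&-q\gamma^*\\ \gamma&\alpha^*\end{pmatrix}.$$
Let $\tau$ be its Haar state and $\mathcal H=L^2(\tau)$. Grade $\mathcal O$ by a weight $m$, giving the entries of $u_\pm$ weight $\pm1$. We use the following standard facts [KS, Ch. 3–4].

- $\mathcal H$ has an orthonormal Peter–Weyl basis of elements of definite spin $l$ and weight $m$, with $l\pm m/2\in\mathbb Z_{\ge0}$. Such an element has operator norm at most $\mathrm{const}^{\,l}$, and multiplication by it changes spin by at most $l$.
- $\tau(\alpha^*f)=q^2\tau(f\alpha^*)$ and $\tau(\gamma^*f)=\tau(f\gamma^*)$.
- Put $L=q^{-l-m/2}\ge1$, $\nu=q^{l-m/2}\le1$ and $\sigma=L\nu=q^{-m}$. The action of $U_q(\mathfrak{su}_2)$ gives a spin-preserving operator $e$ of weight $-2$, with $eu_+=\lambda u_-$ and $e^\dagger u_-=\lambda u_+$. Both $e$ and its adjoint $e^\dagger$ obey the rule $e(fg)=e(f)\sigma(g)+fe(g)$, and

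$$C_0:=q\sigma^2+q^{-1}+q^{-1}e^\dagger e=q^{-1}\sigma^2+q+q\,ee^\dagger=q^{-1}L^2+q\nu^2.\tag{2.1}$$

As in [FJ], but with different commutation relations, we adjoin a noncentral radius. It satisfies $fr=c^{m/2}rf$ for $f$ of weight $m$. We let $r$ range over the group $\Gamma\subset\mathbb R_{>0}$ generated by $q$ and $c^{1/2}$, and put
$$t=r^2,\qquad \epsilon=r/(1+t).$$

We write functions of $r$ on the right, so that elements become functions $F:\Gamma\to\mathcal H$. For $w$ comparable to some $r^a(1+r)^b$, let $O(w)$ be the space of $F$ such that
$$\sup_r\|q^{-jl}F(r)\|/w(r)<\infty\quad\text{for all }j.$$
Moving a function of $r$ past a Peter–Weyl element costs at most a factor exponential in $l$. Hence $O(w)O(w')\subset O(ww')$ and $O(w)^*=O(w)$. The union $\mathcal B$ of these spaces is therefore a ∗-algebra.

The algebra $O(1)$ acts by bounded left multiplications on $\ell^2(\Gamma;\mathcal H)$. The inner product there is $\langle F,G\rangle=\int F^*G$, where $\int F=\sum_r\tau(F(r))$.

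Put $(\delta_sF)(r)=F(sr)$. The *scalar part* of $F$ is its spin-zero part. A *quasi-constant* is a scalar function fixed by $\delta_q$. For even $p$ the quasi-constants are the constants. For odd $p$ they form a two-dimensional space, which accounts for the two cases of Theorem B.

Set $x=ur=(y,\tilde y)$. Then $x^*x=t$ and $\tilde y=c^{-1/2}(-qy_2^*,y_1^*)^T$, and
$$\begin{gathered}y_1y_2=qy_2y_1,\qquad y_1y_2^*=qc\,y_2^*y_1,\qquad y_2y_2^*=c\,y_2^*y_2,\\ t=\sum y_i^*y_i=\sum c_i^{-1}y_iy_i^*.\end{gathered}\tag{2.2}$$
The entries of $x$ generate a ∗-algebra $\mathcal P$. It is spanned by the $fr^j$ with $f$ of spin $l$ and $j-2l\in2\mathbb Z_{\geq0}$.

Let $\mathcal B_0$ consist of the $F\in\mathcal B$ that lie in $\mathcal P+O(r^j)$ near $0$ for every $j$. Define $\mathcal B_\infty$ in the same way, using $ur^{-1}$ and $r^{-1}$. Set
$$\mathcal A=\mathcal B_0\cap\mathcal B_\infty\subset O(1),$$
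and let $\overline{\mathcal A}$ be its operator norm closure.

**Remark 2.1 (relation to [BL]).** In the notation of [BL, §3], the element $\det_q\mathbf x+\det_q\mathbf x'$ is asserted to be central and is set equal to $1$. However, let $\xi=q^{-1}z_1z_4^*-z_2^*z_3$. The defining relations give $z\xi=q^{-1/2}\xi z$ for $z=z_1,z_2^*$, and $z\xi=q^{1/2}\xi z$ for the other six generators. Hence
$$[\det\nolimits_q\mathbf x+\det\nolimits_q\mathbf x',\,\xi]=(q-1)\,\xi\det\nolimits_q\mathbf x' .$$
One should therefore use ratios of homogeneous coordinates. The element $\det_q\mathbf x$ is central. The ratios $(z_2z_4^*+z_1^*z_3)/\det_q\mathbf x$ and $\xi/\det_q\mathbf x$ satisfy (2.2) with $c=q^{-1}$. These are the relations of our chart at $\infty$ for $p=1$. Our $x$ corresponds to $\mathbf x\mathbf x'^{-1}$ with rows and columns reversed.

## 3. The calculus

Let $\Lambda$ be generated by four square-zero one-forms $\theta,\bar\theta,\omega,\bar\omega$, with relations
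$$\begin{gathered}\omega\vartheta=-q^2\vartheta\omega,\qquad\vartheta\bar\omega=-q^2\bar\omega\vartheta\qquad(\vartheta=\theta,\bar\theta),\\ \omega\bar\omega=-q^2\bar\omega\omega,\qquad\theta\bar\theta+\bar\theta\theta=\omega\bar\omega+\bar\omega\omega .\end{gathered}$$
By the diamond lemma, the sixteen ordered monomials form a basis. Put $\phi=\sigma\delta_{1/q}$, so that $\phi^\dagger=\sigma\delta_q$. Make $\mathcal B\Lambda=\mathcal B\otimes\Lambda$ an algebra by
$$\theta F=\phi(F)\theta,\quad\bar\theta F=\phi^\dagger(F)\bar\theta,\quad\omega F=\sigma\delta_c(F)\omega,\quad\bar\omega F=\sigma\delta_{1/c}(F)\bar\omega .$$
It has a graded involution with $\omega^*=\bar\omega$ and $\theta^*=-\bar\theta$.

Put $X_0=e\delta_c$. Define $d_HF=X_0F\,\omega-X_0^\dagger F\,\bar\omega$ and $d_H\Lambda=0$. On $\mathcal O$ this is the horizontal part of Woronowicz's 3D calculus [W]. The Leibniz rule for $e$, together with $\sigma e=q^2e\sigma$, shows that $d_H$ is a graded derivation. Set
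$$\Theta=\theta+\bar\theta,\qquad d=d_H+[\Theta,\cdot\,],$$
with the graded commutator. This commutes with the involution.

We have $d^2=d_H^2+[\Theta^2,\cdot\,]$ and $\Theta^2=(1-q^2)\bar\omega\omega$. So $d^2$ vanishes on $\Lambda$, and by (2.1),
$$d^2F=\big(q^2ee^\dagger-e^\dagger e+(1-q^2)(\sigma^2-1)\big)F\,\bar\omega\omega=0 .$$
Direct substitution gives
$$dx=\lambda\,u\Sigma r,\qquad\Sigma=\begin{pmatrix}\theta&-\bar\omega\\ \omega&-\bar\theta\end{pmatrix},$$
that is,
$$dy=\lambda(q^{-1}y\theta+c\tilde y\omega),\qquad d\tilde y=-\lambda(c^{-1}y\bar\omega+q\tilde y\bar\theta).\tag{3.1}$$

The entries of $\Sigma^*\Sigma$ and of $\Sigma\Sigma^*$ span, respectively,
$$\Lambda^+=\langle\theta\omega,\ \bar\theta\bar\omega,\ \bar\theta\theta-\bar\omega\omega\rangle,\qquad\Lambda^-=\langle\theta\bar\omega,\ \bar\theta\omega,\ \theta\bar\theta-\bar\omega\omega\rangle .$$
The Hodge operator is $\pm1$ on the bimodule $\mathcal B\Lambda^\pm$. This is the usual quaternionic description of self-duality. The substitution $r\mapsto r^{-1}$, $\theta\leftrightarrow\bar\theta$ identifies the calculi for $p$ and $-p$ and exchanges $\Lambda^\pm$.

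We give $\theta,\omega$ type $(1,0)$ and $\bar\theta,\bar\omega$ type $(0,1)$. Define a left-linear map on $(1,0)$-forms by $\jmath\theta=-\mu\bar\omega$ and $\jmath\omega=-\mu\bar\theta$. Then
$$\jmath(\eta F)=\jmath(\eta)\,\delta_\mu F,\qquad\jmath(dy)=\mu^2d\tilde y.\tag{3.2}$$
If $\eta r=\psi_1\theta+\psi_2\omega$, then $(\eta,\jmath\eta)r=(\psi_1,\psi_2)\Sigma$. Since $dx^*=\lambda r\Sigma^*u^*$, it follows that
$$(\eta,\jmath\eta)\,dx^*\ \text{ is anti-self-dual for every }(1,0)\text{-form }\eta.\tag{3.3}$$

**Proposition 3.1.** The algebra $\Omega_0$ generated by $\mathcal B_0$ and the $dx_{ij}$ is free over $\mathcal B_0$, of ranks $1,4,6,4,1$. It is stable under $d$, the involution and the Hodge operator. The same holds for the algebra $\Omega_\infty$ of the other chart. The intersection $\Omega=\Omega_0\cap\Omega_\infty$ is generated by $\mathcal A$ and $d\mathcal A$, and is finitely generated projective over $\mathcal A$.

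*Proof.* Let $R$ be the braid matrix of $SU_q(2)$, with eigenvalues $q,q,q,-q^{-1}$. It satisfies $R(u_\pm\otimes u_\pm)=q\,u_\pm\otimes u_\pm$ and $R(u_-\otimes u_+)=u_+\otimes u_-$. So (3.1) gives relations of Wess–Zumino type:
$$\begin{aligned}dy\otimes y&=(qR)^{-1}y\otimes dy,& dy\otimes\tilde y&=cR\,\tilde y\otimes dy,\\ d\tilde y\otimes y&=(cR)^{-1}y\otimes d\tilde y,& d\tilde y\otimes\tilde y&=qR\,\tilde y\otimes d\tilde y .\end{aligned}$$
Differentiating them shows that $\binom4j$ ordered monomials $dx^I$ span the products of $j$ differentials. These monomials generate the free module $\mathcal O[r^{\pm1}]\Lambda^j$ of the same rank. As $\mathcal O[r^{\pm1}]$ is Noetherian, they are a basis.

The displayed relations move polynomials past the $dx^I$. Moving or differentiating a remainder $O(r^j)$ loses only a fixed power of $r$. Hence $\Omega_0=\bigoplus\mathcal B_0\,dx^I$, and this is a differential ∗-algebra.

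The entries of $dx^*dx$ span the three-dimensional space $r\Lambda^+r$. By (3.3), the entries of $dy\,dy^*+\mu^2d\tilde y\,d\tilde y^*$ are anti-self-dual. They span the same space as the entries of $(1+q^{-1}R^{-1})\,dy\otimes d\tilde y$, which has dimension three. So the Hodge operator preserves $\Omega_0^2$. Inversion gives the statements at $\infty$.

Let $\chi=\mathbf1_{r\ge1}$. For $\xi\in\Omega$, expand $\xi(1-\chi)$ in the basis at $0$ and $\xi\chi$ in the basis at $\infty$. The coefficients lie in $\mathcal A$ and are left-linear in $\xi$. So the forms $dx^I(1-\chi)$ and their counterparts at $\infty$ belong to a finite dual basis. In $dx^I(1-\chi)$ we may replace $x$ by $x\mathbf1_{r\le r_0}$ for large $r_0$, and likewise at $\infty$. This proves generation. ∎

The coefficients of any element of $\Omega^1$ in the frame $\theta,\omega,\bar\theta,\bar\omega$ are $O(\epsilon)$. Extend a connection to $P\mathcal B^N$, whose elements we call *sections*. Since $A^*=-A$, the connection has the form
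$$\nabla s=(\Phi-1)s\,\theta+Xs\,\omega+(\Phi^\dagger-1)s\,\bar\theta-X^\dagger s\,\bar\omega,\tag{3.4}$$
where $\dagger$ is the formal adjoint on sections and
$$\Phi=(P+A_\theta)\phi,\qquad X=PX_0+A_\omega\sigma\delta_c.\tag{3.5}$$

## 4. An inversion lemma

Call an operator on $\ell^2(\Gamma;\mathcal H^N)$ *diagonal* if it acts separately at each point of $\Gamma$. Let $\mathcal L$ be the algebra of finite sums $\sum T_s\delta_s$, where each $T_s$ is diagonal and $\sigma^a\nu^bT_s\nu^{-b}\sigma^{-a}$ is bounded for all real $a,b$.

Elements of $\mathcal L$ preserve every $O(w)$, because $q^{2l}=\sigma^{-1}\nu^2$. The algebra $\mathcal L$ contains $O(1)$, $\nu$ and $L^{-1}$, and $X_0,X_0^\dagger\in L\mathcal L$. Left multiplication by $r$ acts at $r_0\in\Gamma$ as $r_0\sigma^{p/2}$, so conjugation by it preserves $\mathcal L$. It follows that $\epsilon\mathcal L=\mathcal L\epsilon$. Also $\nu\mathcal L=\mathcal L\nu$.

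For $F\in O(1)$, the Leibniz rule puts $[X_0,F]$ and $[X_0^\dagger,F]$ in $\sigma\mathcal L$. By (2.1), $L^2=X_0^\dagger X_0+1+q^2(\sigma^2-\nu^2)$. Hence $[L^2,F]\in\sigma L\mathcal L$. That is, $T=F$ satisfies
$$L^2TL^{-2}-T\in\nu\mathcal L.\tag{4.1}$$

**Lemma 4.1.** Let $T\in\mathcal L$ be diagonal, satisfy (4.1), and be bounded below by a positive constant. Suppose that $T-T_0\in\epsilon\mathcal L$, where $T_0^{\pm1}\in\mathcal L$ and $T_0$ commutes with $L$. Then $T^{-1}\in\mathcal L$.

*Proof.* With $S=T-T_0$, we have for every $j$
$$T^{-1}=\sum_{i<2j}(-T_0^{-1}S)^iT_0^{-1}+(T_0^{-1}S)^j\,T^{-1}(ST_0^{-1})^j.\tag{4.2}$$
The outer factors of the last term lie in $\epsilon^j\mathcal L$, and $r^a\epsilon^j$ is bounded for $|a|\le j$. So every $r^aT^{-1}r^{-a}$ is bounded. Since $T^{-1}$ is diagonal and $p\ne0$, every $\sigma^aT^{-1}\sigma^{-a}$ is bounded.

Let $T^{(i)}$ be the part of $T$ that shifts $l+m/2$ by $i$. For elements of $\mathcal L$, these parts decay faster than any exponential in $i$, in every defining norm. The $i$-th part of (4.1) is $(q^{-2i}-1)T^{(i)}$, so $T-T^{(0)}\in\nu\mathcal L$.

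The operator $T^{(0)}$ has the same lower bound as $T$, and the first paragraph applies to it. It commutes with $L$, so its inverse lies in $\mathcal L$.

Now use (4.2) with $T^{(0)}$ in place of $T_0$. The outer factors lie in $\nu^j\mathcal L$ and absorb $\nu^{\pm b}$ for $|b|\le j$. Together with the bound on $\sigma^aT^{-1}\sigma^{-a}$, this proves the lemma. ∎

## 5. The space of ADHM data

**Lemma 5.1.** Fix an ADHM datum.

(a) On a nonzero $B_1,B_2$-invariant subspace of $\ker J$, some $B_i$ is not nilpotent, and every such $i$ has $c_i<1$.

(b) On a nonzero $B_1^*,B_2^*$-invariant subspace of $\ker I^*$, some $B_i^*$ is not nilpotent, and every such $i$ has $c_i>1$.

(c) No nonzero subspace of $\ker J\cap\ker I^*$ is invariant under all $B_i,B_i^*$. Equivalently, these matrices generate $\mathbb C^k$ from the ranges of $I$ and $J^*$.

*Proof.* On the subspace in (a), $B_2B_1=qB_1B_2$. If both matrices were nilpotent there, they would have a common null vector, and $M$ would kill it.

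Suppose $B_i$ is not nilpotent. The other matrix multiplies the eigenvalues of $B_i$ by a fixed factor $q^{\pm1}$. It therefore kills a unit eigenvector $v$ of $B_i$ whose eigenvalue $b\ne0$ has the appropriate extreme modulus. By (1.2),
$$|b|^2=\langle v,Mv\rangle\ge c_i\|B_i^*v\|^2\ge c_i|b|^2 .$$
Since $c_i\neq1$, this proves (a). In (b) the same argument gives $c_i|b|^2\ge|b|^2$. Part (c) follows from (a) and (b). ∎

**Proof of Theorem A(1).** Suppose $Z$ annihilates the image of the linearization of (1.1) under the trace pairing. Then $JZ=0$, $ZI=0$, and each $B_iZ$ is a nonzero constant times $ZB_i$. So $B_i$ is nilpotent on $\operatorname{im}Z$ exactly when $B_i^*$ is nilpotent on $\operatorname{im}Z^*$. Parts (a) and (b) of Lemma 5.1 force $Z=0$.

For Hermitian $H$, the variation $([H,B_i],HI,-JH)$ preserves (1.1). It changes the difference of the two sides of (1.2) by twice
$$G(H)=\sum_i(B_i^*HB_i+c_iB_iHB_i^*)-MH-HM .$$
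Suppose $G(H)=0$ and $H\ne0$. After a change of sign, the largest eigenvalue $b$ of $H$ is positive. For $v$ in its eigenspace,
$$0=\langle v,G(H)v\rangle\le-b\,(\|Jv\|^2+\|I^*v\|^2).$$
Equality forces $Jv=I^*v=0$, and it forces $B_iv$ and $B_i^*v$ to lie in the same eigenspace. This contradicts (c). So $G$ is bijective, and equations (1.1)–(1.2) are transversal at every datum.

By (c), $U(k)$ acts freely. The quotient is a manifold of dimension $4k^2+4nk-3k^2-k^2=4nk$.

For nonemptiness, let $v_1,\dots,v_k$ be an orthonormal basis and put $v_{k+1}=v_1$. Take $B_2=0$ and $B_1v_j=c^{j/2}v_{j+1}$. Then $B_1$ is invertible and
$$B_1^*B_1-cB_1B_1^*=(c-c^{k+1})\,v_1v_1^* .$$
If $c<1$, solve (1.2) with $J=0$ and $I$ of rank one. If $c>1$, take $I=0$ and $J$ of rank one. ∎

## 6. The instantons

Write $x$ for $x\otimes1_k$, and set
$$D=\begin{pmatrix}x-\mathbf B\\ \mathbf K\end{pmatrix},\qquad\mathbf B=\begin{pmatrix}B_1&-c^{-1/2}B_2^*\\B_2&qc^{-1/2}B_1^*\end{pmatrix},\qquad\mathbf K=(J,\ \mu^{-1}I^*).\tag{6.1}$$
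Let $\Xi,\tilde\Xi$ be the diagonal blocks of $D^*D$. For arbitrary $B_i,I,J$, multiplying out gives two facts.

**(i)** The off-diagonal blocks of $D^*D$ are constant. The lower one is $\mu^{-1}$ times the left side of (1.1).

**(ii)** $\delta_\mu\Xi-\mu^2\tilde\Xi$ is constant, and equals the difference of the two sides of (1.2).

For an ADHM datum, therefore, $D^*D=\operatorname{diag}(\Xi,\mu^{-2}\delta_\mu\Xi)$. By (2.2) and (1.2),
$$\Xi=\sum_i(y_i-B_i)^*(y_i-B_i)+J^*J=\sum_ic_i^{-1}(y_i-c_iB_i)(y_i-c_iB_i)^*+II^*.\tag{6.2}$$

**Lemma 6.1.** $\Xi$ is bounded below by a positive multiple of $1+t$. It has an inverse with entries in $O((1+t)^{-1})$.

*Proof.* If the bound fails, there are finitely supported $s_j\in\mathcal B^k$ with $\langle s_j,(1+t)s_j\rangle=1$ and $\langle s_j,\Xi s_j\rangle\to0$. By (6.2), each of
$$(y_i-B_i)s_j,\qquad(y_i^*-c_iB_i^*)s_j,\qquad Js_j,\qquad I^*s_j$$
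tends to zero. Along a subsequence, $\langle s_j,Zs_j\rangle\to\operatorname{tr}(\rho Z)$ for every constant matrix $Z$, where $\rho\ge0$.

The identity $\langle s_j,Zy_is_j\rangle=\langle y_i^*s_j,Zs_j\rangle$ gives $B_i\rho=c_i\rho B_i$. So the range of $\rho$ is invariant under $B_i$ and $B_i^*$. It is also killed by $J$ and $I^*$. By Lemma 5.1(c), $\rho=0$. Then $s_j\to0$ and $y_is_j\to0$, contradicting the normalization.

Apply Lemma 4.1 to $T=(1+t)^{-1/2}\Xi(1+t)^{-1/2}$, with $T_0=(t+M)/(1+t)$. Applying the operator $T^{-1}$ to the identity matrix gives a right inverse of $T$ over $O(1)$. Its adjoint is a left inverse. ∎

Define
$$P_D=1-D(D^*D)^{-1}D^*,\qquad E_D=P_D\mathcal A^{2k+n},\qquad\nabla=P_D\,d .$$

**Smoothness.** Suppose a polynomial matrix has invertible constant term and is invertible over $\mathcal B$. Truncating the formal inverse shows that its inverse lies over $\mathcal B_0$. This applies to $D^*D$, since $M$ is invertible. At $\infty$, replace $D$ by $Dx^{-1}$, which is polynomial in that chart with constant term $\binom10$. So $P_D$ has entries in $\mathcal A$, and $P_D(\infty)=0\oplus1_n$ provides a framing.

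**Anti-self-duality.** Write $P_D=(g,h)$, where $g$ consists of the first $2k$ columns. Put $\Psi=g\,dx\,(D^*D)^{-1}$. By (3.2), $\Psi=(\eta,\jmath\eta)$ with $\eta=g\,dy\,\Xi^{-1}$. We have
$$\nabla(g,h)=-\Psi D^*,\qquad(g,h)D=0.\tag{6.3}$$
The curvature is $P_D\,dP_D\,dP_D\,P_D=\Psi\,dx^*g^*$, which is anti-self-dual by (3.3).

Apply $\nabla$ to the first equation in (6.3). Since $D^*$ has a right inverse, we get $(\nabla\Psi)^+=0$. Also $g$ and $\Psi$ are $O(r^{-1})$.

**Nondegeneracy.** Write $D=(D_+,D_-)$. The automorphism $\phi$ fixes $D_+^*$ and $D_-$. Hence $P_D$ and $\phi(P_D)$ both have range in $\ker D_+^*$. On that module, each is a projection with kernel $\operatorname{im}D_-$. They therefore restrict to mutually inverse maps between their ranges. So $\Phi=P_D\phi$ is bijective on bounded sections.

**Charge.** Let $Q$ be the projection onto the range of $\binom x1$ for $k=1$, and put $\beta=2[1]-[Q]$. For $0\le s\le1$, let $D_s$ have block rows $x-s\mathbf B$, $s\mathbf K$ and $(1-s)1_{2k}$. The operators $D_s(1+t)^{-1/2}$ are bounded below and norm continuous in $s$. Their range projections form a path over $\overline{\mathcal A}$. Hence $[1-P_D]=k[Q]$, and
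$$[P_D]=n[1]+k\beta .$$

It remains to show that $\beta$ has infinite order. Let $\mathcal J\subset\overline{\mathcal A}$ be the ideal of elements vanishing at both poles. The quotient is $\mathbb C^2$, so $K_0(\mathcal J)$ injects into $K_0(\overline{\mathcal A})$. The projection $\pi=\mathbf1_{r=1}$ generates the direct summand of $\mathcal J$ with radii in $c^{\mathbb Z/2}$. This summand is Morita equivalent to $\pi\mathcal J\pi=C(S_q^2)$, the standard Podleś sphere.

The range of $Q$ is that of $\binom{u\sin\vartheta}{\cos\vartheta}$, with $\vartheta=\arctan r$. Deform $\vartheta$ linearly to the step function with $\sin\vartheta=\chi$. This turns $Q$ into $u\chi u^*\oplus(1-\chi)1_2$.

Put $b=u_+u_+^*$. On our summand,
$$u\chi u^*-\chi=\begin{cases}u_-\pi u_-^*-b\pi,&c<1,\\ u_+\pi u_+^*-(1-b)\pi,&c>1.\end{cases}$$
So the corresponding component of $\beta$ is $\pm([b]-[1])\in K_0(C(S_q^2))$. We have $\operatorname{tr}b-1=(1-q^2)\gamma^*\gamma$. The standard index pairing [H] therefore takes the value $(1-q^2)\sum_{j\geq0} q^{2j}=1$ on $[b]-[1]$. Thus $\beta$ has infinite order.

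This proves Theorem A(2), except for reducedness, which is proved in §8.

## 7. Hodge theory

In this section $E$ is any nondegenerate instanton. By semilinearity, $\Phi^{-1}s=G\phi^{-1}(s)$ for a matrix $G$ over $O(1)$. So $\Phi^{-1}\in\sigma^{-1}\mathcal L$.

Define a left-linear functional on two-forms by
$$\varkappa(\theta\bar\theta)=\varkappa(\bar\omega\omega)=q^{-1},\qquad\varkappa(\bar\theta\theta)=\varkappa(\omega\bar\omega)=-q,$$
and by zero on the other monomials. A two-form is anti-self-dual exactly when $\varkappa$ and the coefficients of $\theta\omega$ and $\bar\theta\bar\omega$ vanish on it.

Formulas (7.1)–(7.3) below follow by expanding the rule
$$\nabla(s\xi)=(\nabla s+s\Theta)\xi+s\xi\Theta\qquad(\xi\in\Lambda^1).$$
Anti-self-duality of the curvature says that $\Phi X=q^2X\Phi$ and
$$C:=q\Phi^\dagger\Phi+q^{-1}+q^{-1}X^\dagger X=q^{-1}\Phi\Phi^\dagger+q+qXX^\dagger.\tag{7.1}$$
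For $\eta=\eta_1\theta+\eta_2\omega$, each of the conditions $(\nabla\eta)^+=0$ and $(\nabla\jmath\eta)^+=0$ is equivalent to the *Dirac equation*
$$(1-q^2\Phi^\dagger)\eta_1-X^\dagger\eta_2=0,\qquad X\eta_1+(1-q^{-2}\Phi)\eta_2=0.\tag{7.2}$$
The Laplacian is
$$\Delta:=C-q^{-1}\Phi-q\Phi^\dagger=-\varkappa\nabla\nabla^{1,0}=\varkappa\nabla\nabla^{0,1}.\tag{7.3}$$

A subscript $0$ refers to the trivial connection $d$. Since $dP$ and $A$ are $O(\epsilon)$, each $T\in\{\Phi,\Phi^\dagger,X,X^\dagger\}$ satisfies
$$TP\equiv T_0P\equiv PT_0\pmod{\epsilon\sigma\mathcal L}.\tag{7.4}$$

**Lemma 7.1.** $C$ is invertible on sections, with $C^{-1}\in L^{-2}\mathcal L$. For $0<a<2$, the operator $\Delta$ is bijective on the sections in $O(r^{-a})$. The inverses for different $a$ agree.

*Proof.* For a finitely supported section $s$, nondegeneracy and (7.1) show that $\langle s,Cs\rangle$ controls $\|s\|^2$, $\|\sigma s\|^2$ and $\|Xs\|^2$. By (7.4) and (2.1), it is comparable to $\|Ls\|^2$.

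Put $\hat C=CP+(1-P)C_0(1-P)$. Then $C_0^{-1/2}\hat CC_0^{-1/2}$ is diagonal and bounded below. By (7.4) it lies in $1+\epsilon\nu\mathcal L$. Lemma 4.1 gives the first claim.

Write $\Delta=C(1-W)$, where $W=C^{-1}(q^{-1}\Phi+q\Phi^\dagger)$. Then $W\in\sigma L^{-2}\mathcal L=q^{2l}\mathcal L$. Adding the two expressions in (7.1) gives
$$2\langle s,Cs\rangle\ge q(\|\Phi s\|^2+\|s\|^2)+q^{-1}(\|\Phi^\dagger s\|^2+\|s\|^2)\ge2(q+q^{-1})|\langle s,\Phi s\rangle| .$$

Conjugation by right multiplication by $r^a$ turns $W$ into $C^{-1}(q^{a-1}\Phi+q^{1-a}\Phi^\dagger)$. For the inner product $\langle s,Cs'\rangle$, the numerical radius of this operator is at most
$$\frac{q^{a-1}+q^{1-a}}{q+q^{-1}}<1 .$$
So the norms of its powers decay exponentially.

Use this for two exponents $0<a_-<a<a_+<2$. In the norm $\|L\cdot\|$, the $(r,r')$ matrix entry of $W^j$ is at most $\mathrm{const}\cdot\rho^j\min_\pm(r'/r)^{a_\pm}$, for some $\rho<1$. Summing over $r'$ shows that $W^j$ decays exponentially in the norm $\sup_rr^a\|Ls(r)\|$. Since $W\in q^{2l}\mathcal L$, the series $\sum W^j$ converges in every seminorm of $O(r^{-a})$, and it inverts $1-W$. ∎

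Let $V$ be the space of $E$-valued $(1,0)$-forms in $O(r^{-1})$ that satisfy (7.2).

**Lemma 7.2.**

(a) A solution of (7.2) that is $O(r^{-a})$ for one $a\in(0,2)$ is so for all $a\in(0,2)$.

(b) For $\eta\in V$, each $\eta_it$ equals a quasi-constant vector plus $O(r^{-1/2})$ at infinity.

(c) $V$ is finite-dimensional.

*Proof.* Let $\mathcal D$ be the matrix of operators in (7.2). Using (2.1) and $\sigma e=q^2e\sigma$, we find
$$\begin{pmatrix}q^{-1}(1-\phi)&q^{-1}X_0^\dagger\\-qX_0&q(1-\phi^\dagger)\end{pmatrix}\mathcal D_0=\Delta_0 .$$
By (7.4), every solution therefore satisfies
$$\Delta_0\eta=S\eta\quad\text{for a fixed }S\in\epsilon\sigma L\mathcal L.\tag{7.5}$$

(a) If $\eta=O(r^{-a})$, then $S\eta=O(r^{-a'})$ whenever $|a-a'|\le1$. Apply Lemma 7.1 to $\Delta_0$ and repeat.

(b) By (a), $\Delta_0\eta=O(r^{-5/2})$. On spin $l$,
$$W_0=\frac{q^{-1}\delta_{1/q}+q\delta_q}{q^{2l+1}+q^{-2l-1}}.\tag{7.6}$$
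For $l\ge\frac12$ this is a uniform strict contraction on $O(r^{-5/2})$. So the nonscalar part of $\eta_i$ is $O(r^{-5/2})$.

On the scalar part $f$ we have $\Delta_0=q^{-1}(1-\delta_{1/q})(1-q^2\delta_q)$. Summing differences from infinity gives $(1-q^2\delta_q)f=O(r^{-5/2})$. Equivalently, $(1-\delta_q)(ft)=O(r^{-1/2})$. A second summation proves (b).

(c) Put $s=\Phi^{-1}\eta_1$. The second equation in (7.2) gives $\eta_2=Xs+q^2\Phi^{-1}\eta_2$. Substituting this in the first gives
$$qCs=\eta_1+\Phi^{-1}\eta_1-q^2X^\dagger\Phi^{-1}\eta_2 .$$
By Lemma 7.1, $s$ is obtained from $\eta$ by an operator in $L^{-1}\sigma^{-1}\mathcal L$. Hence $\eta=S_1\eta$ for a fixed $S_1\in\sigma^{-1}\mathcal L$.

On the other hand, (7.5) gives $\eta=S_2\eta$, with $S_2=W_0+C_0^{-1}S\in\nu\mathcal L$. So $\eta=S_1S_2^2\eta$, and $S_1S_2^2\in q^{2l}\mathcal L$.

On $V$, the single norm $\sup_rr\|\eta(r)\|$ therefore controls all seminorms of $O(r^{-1})$. By the proof of (a), it controls $\sup_r(r^{1/2}+r^{3/2})\|q^{-l}\eta(r)\|$. So its unit ball is precompact, and $\dim V<\infty$. ∎

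**Lemma 7.3.** Let $\xi=O(r^{-a})$, with $0<a<2$, be an $E$-valued one-form with $(\nabla\xi)^+=0$. Then there is a unique decomposition
$$\xi=\nabla s+\eta+\jmath\eta',\qquad s=O(r^{-a}),\quad\eta,\eta'\in V .$$

*Proof.* Any such $s$ must solve $\Delta s=-\varkappa\nabla(\xi^{1,0})$, and Lemma 7.1 gives exactly one solution. Put $\xi'=\xi-\nabla s$. Then $(\nabla\xi')^+=0$ and $\varkappa\nabla(\xi'^{1,0})=0$. Comparing types shows that both parts of $\xi'$ satisfy $(\nabla\,\cdot\,)^+=0$. Now apply Lemma 7.2(a). ∎

## 8. Parallel maps

**Lemma 8.1.** Let $U$ be a parallel map between instantons, with entries in $O(1+r^{-1/4})$. Then $U$ is bounded, and at infinity it equals a quasi-constant matrix $U(\infty)$ plus $O(r^{-3/4})$. If $p$ is even, $U$ has entries in $\mathcal A$.

*Proof.* Parallelism gives $dU=\xi U+U\xi'$, with $\xi,\xi'$ matrices over $\Omega^1$. Hence $dU=O(\epsilon^{3/4})$.

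By (2.1), $e^\dagger e+ee^\dagger$ has a bounded inverse on spins $l>0$. So the nonscalar part of $U$ is recovered from $X_0U$ and $X_0^\dagger U$, and is $O(\epsilon^{3/4})$. The scalar part is recovered by summing its differences $(\phi-1)U$. This proves the first claim.

Now let $p$ be even, so that $U\in\mathcal P+O(r^{3/4})$ near $0$. Suppose $U\in\mathcal P+O(r^{j+3/4})$. Then each coefficient of $dU$ is a polynomial without constant term plus $O(r^{j+7/4})$. Both recovery operations preserve $\mathcal P$, so $U\in\mathcal P+O(r^{j+7/4})$. Induct on $j$, and argue in the same way at $\infty$. ∎

**Proposition 8.2.** Let $U:E_D\to E'$ be bounded and parallel, with $E'$ nondegenerate.

(a) If $U(\infty)=0$, then $U=0$.

(b) If $E'=E_{D'}$ and $U(\infty)$ identifies the framings, then $D$ and $D'$ are unitarily equivalent.

*Proof.* Equations (6.3) read
$$\nabla h=-\Psi\mathbf K^*,\qquad\Psi x^*=-\nabla g+\Psi\mathbf B^*,\qquad g(x-\mathbf B)+h\mathbf K=0.\tag{8.1}$$
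Here $\Psi=(\eta,\jmath\eta)$, and the columns of $\eta$ lie in $V$. In particular $\Delta h=0$.

(b) The difference $Uh-h'$ is harmonic and $O(r^{-3/4})$, so it vanishes. Let
$$\mathcal G=\{(v,v')\in\mathbb C^k\oplus\mathbb C^{k'}:U\eta v=\eta'v'\}.$$
By the first equation in (8.1), $\mathcal G$ contains $(J^*z,J'^*z)$ and $(Iz,I'z)$ for all $z\in\mathbb C^n$.

Let $(v,v')\in\mathcal G$. Apply the uniqueness in Lemma 7.3 to the second equation. It shows that $Ug_iv=g_i'v'$ for both blocks $g_i$ of $g$. It also shows that $\mathcal G$ is invariant under $B_i\oplus B_i'$ and $B_i^*\oplus B_i'^*$. The third equation then gives $Jv=J'v'$ and $I^*v=I'^*v'$.

Consider the vectors obtained by applying words in $B_i,B_i^*$ to $Iz$ and $J^*z$. We have shown that they have the same inner products as their primed counterparts. By Lemma 5.1(c), both families span. The resulting unitary $\mathbb C^k\to\mathbb C^{k'}$ intertwines the data.

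(a) Run the same argument with all primed quantities equal to zero. It gives $Uh=0$, then $U\eta=0$, then $Ug=0$. ∎

Part (a) shows that $E_D$ is reduced, and part (b) is Theorem A(3). This completes the proof of Theorem A.

## 9. Proof of Theorem B

Let $E$ be a nondegenerate framed instanton of rank $n$. We will reconstruct the equations (8.1).

**Step 1: a pairing.** For $E$-valued $(1,0)$-forms put
$$(\xi|\xi')=\frac1{q\lambda}\int(\xi_1^*\xi_1'+c^2\xi_2^*\xi_2')\,t .$$
For $\xi\in V$ and a finitely supported section $s$, the two equations (7.2) say exactly that
$$(\xi|\nabla^{1,0}s)=0,\qquad(\xi|\jmath^{-1}\nabla^{0,1}s)=0.\tag{9.1}$$
By Lemma 7.2(a) and dominated convergence, (9.1) holds for all sections $s=O(r^{-1/2})$.

We also have
$$(\xi y_i|\xi')=c_i\,(\xi|\xi'y_i^*)\qquad(\xi,\xi'\in V).\tag{9.2}$$
Indeed, the Haar state identities and $ty_i^*=c\,y_i^*t$ give $\int y_i^*Ft=q^2c_i\int Fy_i^*t$. Combine this with
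$$\theta y_i=q^{-2}y_i\theta,\qquad\theta y_i^*=y_i^*\theta,\qquad\omega y_i=\mu y_i\omega,\qquad\omega y_i^*=qc\,y_i^*\omega .$$

Let $k=\dim V$. Let $\eta$ be a row consisting of an orthonormal basis of $V$, and put $\Psi=(\eta,\jmath\eta)$.

**Step 2: the matrix $\mathbf B$.** By (3.3), $(\nabla(\Psi x^*))^+=0$. Lemma 7.3 gives a row $g$ of $2k$ sections and a constant matrix $\mathbf B$ such that
$$\Psi x^*=-\nabla g+\Psi\mathbf B^*,\qquad g=O(r^{-a})\quad(0<a<1).$$
Let $(B_i,\tilde B_i)$ be the block rows of $\mathbf B$. By (9.1) and (3.2),
$$B_i^*=(\eta|\eta y_i^*),\qquad\tilde B_i^*=\mu^{-1}(\eta|\eta\tilde y_i^*).$$
By (9.2), $(\eta|\eta y_i)=c_iB_i$. Hence $\tilde B_1=-c^{-1/2}B_2^*$ and $\tilde B_2=qc^{-1/2}B_1^*$. So $\mathbf B$ has the form (6.1).

**Step 3: the matrix $\mathbf K$.** Let $h_\infty$ be the matrix whose columns are the framing vectors multiplied by the indicators of the cosets of $q^{\mathbb Z}$ in $\Gamma$. It has $n'$ columns, where $n'=n$ for even $p$ and $n'=2n$ for odd $p$.

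We have $dh_\infty=0$, so $\nabla(Ph_\infty)=O(\epsilon)$. Applying Lemma 7.3 to this form gives $h$ and a constant matrix $\mathbf K=(K_1,K_2)$ such that
$$h=Ph_\infty+O(r^{-a})\quad(0<a<1),\qquad\nabla h=-\Psi\mathbf K^* .$$

By Lemma 7.2(b), $\eta_it=h_\infty A_i+O(r^{-1/2})$ at infinity, for constant matrices $A_i$. Apply (9.1) to $h\mathbf1_{r<r_0}$, using
$$d\mathbf1_{r<r_0}=-\mathbf1_{[qr_0,r_0)}\theta+\mathbf1_{[r_0,r_0/q)}\bar\theta .$$
Each of these intervals meets each coset of $q^{\mathbb Z}$ once. Letting $r_0\to\infty$ gives
$$(\eta|\nabla^{1,0}h)=A_1^*/(q\lambda),\qquad(\eta|\jmath^{-1}\nabla^{0,1}h)=cA_2^*/\lambda .$$
Therefore
$$K_1=-A_1/(q\lambda),\qquad K_2=-cA_2/\lambda.\tag{9.3}$$

Define $D$, $I$ and $J$ by (6.1), and put $w=(g,h)$. So far we have $\nabla w=-\Psi D^*$.

**Step 4: $wD=0$.** Let $Z=g(x-\mathbf B)$. Then
$$\nabla Z=g\,dx-\Psi(x-\mathbf B)^*(x-\mathbf B).$$
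By fact (i) of §6, the $(0,1)$-part of the first block column is $\jmath\eta$ times a constant matrix. Likewise, the $(1,0)$-part of the second block column is $\eta$ times a constant matrix. By (7.3), $\Delta Z=0$.

Now $Z=O(r^{1/4}+r^{-1/4})$, so (7.4) gives $\Delta_0Z=O(r^{-1/2})$. By Lemma 7.1, $Z=Z_0+O(r^{-1/2})$ with $\Delta_0Z_0=0$. By (7.6), the spin-$l$ components of $Z_0$ are quasi-constant combinations of $r^{2l}$ and $r^{-2l-2}$. The growth bound forces $Z_0$ to be quasi-constant.

Since $PZ=Z$, we can write $Z_0=-h_\infty\mathbf K'$ for a constant matrix $\mathbf K'$. Then $Z+h\mathbf K'$ is harmonic and $O(r^{-1/2})$. Hence
$$g(x-\mathbf B)+h\mathbf K'=0 .$$
Applying $\nabla$ gives $g\,dy=\eta t+O(r^{-1/2})$ at infinity. Compare coefficients, using (3.1), $\theta t=q^{-2}t\theta$ and $\omega t=c^2t\omega$. Up to $O(r^{-1/2})$, we get
$$gy=h_\infty A_1/(q\lambda),\qquad g\tilde y=c\,h_\infty A_2/\lambda .$$
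By (9.3), $\mathbf K'=\mathbf K$. Thus $wD=0$.

**Step 5: the ADHM equations.** Differentiating $wD=0$ gives
$$g\,dx=\Psi D^*D .$$
Compare types, using fact (i) of §6 and the linear independence of the columns of $\eta$. This gives (1.1), together with $g\,dy=\eta\,\Xi$ and $g\,d\tilde y=(\jmath\eta)\tilde\Xi$. Applying $\jmath$ to the first of these identities gives
$$(\jmath\eta)(\delta_\mu\Xi-\mu^2\tilde\Xi)=0 .$$
By fact (ii), equation (1.2) holds.

Suppose $Mv=0$. Then $\mathbf B$, $\mathbf B^*$ and $\mathbf K$ all kill $\mathbb C^2\otimes v$. Since $x$ is invertible over $\mathcal B$, the identity $wD=0$ gives $g(1\otimes v)=0$. Step 2 then gives $\eta v=0$, so $v=0$. Hence $D$ is an ADHM datum of rank $n'$.

**Step 6: the equivalence.** We have $w=PwP_D$. For a section $s$ of $E_D$,
$$\nabla(ws)=-\Psi D^*s+w\,ds=w(P_D\,ds).$$
So $w:E_D\to E$ is parallel. So is $w^*$, because both connections are unitary. By Lemma 8.1 they are bounded, and for even $p$ they have entries in $\mathcal A$.

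Since $h_\infty h_\infty^*=P(\infty)$, the parallel map $P-ww^*$ vanishes at $\infty$. Proposition 8.2(a) gives $(P-ww^*)w=0$. So $w$ is a partial isometry, and $P-ww^*$ is a parallel projection of rank zero. If $E$ is reduced, then $ww^*=P$, and $w^*$ maps $E$ isometrically onto the summand $w^*w$ of $E_D$. This proves part (2).

For even $p$ we also have $h_\infty^*h_\infty=1_n$. So $P_D-w^*w$ vanishes at $\infty$, and it is zero by Proposition 8.2(a). Thus
$$E\cong E_D\oplus(P-ww^*)\mathcal A^N$$
as framed instantons. Together with Theorem A, this proves part (1). ∎
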